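\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf Identification of the elasticity tensor, the hardening tensor and the yield surface of an elastoplastic body from local boundary data}
\author{Claude}
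\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Calder\'on problem for three-dimensional quasistatic elastoplasticity with linear kinematic hardening.
The elasticity tensor, the hardening tensor and the yield surface are all unknown and depend on the position.
We prove that they are uniquely determined by the histories of displacement and traction on an arbitrary open portion of the boundary.
The result holds in a class which contains all smooth materials with isotropic elasticity and hardening, and a residual set of
smooth materials with no symmetry at all.
\end{abstract}

\section{Introduction}

This paper deals with the slow deformation of an elastoplastic body filling a bounded region $\Omega\subset\R^3$.
The body is clamped along its boundary, except for an open portion $\Gamma$, where we can impose a displacement and read the resulting traction.
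We ask whether such experiments reveal the constitutive law at each interior point.

We adopt the classical small strain model with linear kinematic hardening (see \cite{HaRe}).
Let $\Sy$ be the space of symmetric $3\times3$ matrices, $\D$ the subspace of trace-free ones, and $\dev:\Sy\to\D$ the orthogonal projection.
A \emph{material} is a triple $(C,H,K)$. Here $C(x):\Sy\to\Sy$ is the elasticity tensor, $H(x):\D\to\D$ is the hardening tensor,
and $K(x)\subset\D$ is a convex set whose boundary is the yield surface. The model is rate independent, so we fix the time interval $(0,2)$.
The direct problem reads as follows.

\begin{problem}\label{P1}
Given $F$, find $u\in H^1(0,2;H^1(\Omega;\R^3))$ and $p\in H^1(0,2;L^2(\Omega;\D))$ such that
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
\sigma=C(e(u)-p),\quad \dive\sigma=0 & \mbox{in }(0,2)\times\Omega,\\[1ex]
\dev\sigma-Hp\in K,\quad \dot p\in N_K(\dev\sigma-Hp) & \mbox{in }(0,2)\times\Omega,\\[1ex]
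u=F & \mbox{on }(0,2)\times\partial\Omega,\\[1ex]
p(0,\cdot)=0 & \mbox{in }\Omega.
\end{array}\right.
\end{equation}
\end{problem}

\noindent
In \eqref{direct}, $e(u)$ is the symmetric gradient of the displacement, $p$ is the plastic strain, $\sigma$ is the stress and $N_K$ is the normal cone to $K$.
Balls $K(x)$ give the von Mises criterion, and ellipsoids give Hill's anisotropic criterion.

Let $X:=C_c^\infty(\Gamma;\R^3)$, its elements being extended by zero to $\partial\Omega$.
By a \emph{load} we mean a finite sum $F(t)=\sum_i a_i(t)f_i$, with $f_i\in X$, $a_i\in H^1(0,2)$ and $a_i(0)=0$.
The quantity we measure is the traction on $\Gamma$, that is,
\begin{equation}\label{data}
\Lambda(F)(t,h):=\int_\Omega\sigma(t)\cdot e(\widetilde h)\,dx,\qquad t\in[0,2],\ h\in X,
\end{equation}
where $\widetilde h\in H^1(\Omega;\R^3)$ is any extension of $h$. Thus $\Lambda$ is a nonlinear operator with hysteresis. Our inverse problem is the following.

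\begin{problem}\label{P2}
Given $\Lambda(F)$ for every load $F$, find $C$, $H$ and $K$ in $\Omega$.
\end{problem}

The recovery of plastic properties from surface measurements is an old question in nondestructive testing.
Its mathematical study goes back at least to \cite{Ga} and \cite{HaMa}; in the latter paper a least squares formulation is shown to have a solution.
Few experiments do not suffice in practice: different homogeneous materials may have almost the same indentation curves \cite{ChOg}.
Uniqueness is known for some nonlinear elastic laws which are independent of $x$ and have no memory \cite{JoKi},
and for obstacles in static variational inequalities \cite{HoLa}, \cite{CaLa}.
As far as we know, uniqueness in Problem \ref{P2} was open, even when $\Gamma=\partial\Omega$, the moduli are known constants and
the only unknown is a variable von Mises yield stress.

For small smooth loads $p$ vanishes, and $\Lambda$ reduces to the Dirichlet-to-Neumann map of linear elasticity (see the survey \cite{BoCo}).
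For smooth isotropic $C$ and $\Gamma=\partial\Omega$, this map was shown to determine $C$ in \cite{NaUh} and \cite{EsRa} when the shear modulus is almost constant.
That restriction has just been removed in \cite{Op} and \cite{DiDu1}.
For anisotropic $C$, the results we know concern piecewise constant tensors \cite{CaHoNa} or restricted perturbations of a constant tensor \cite{DiDu2}.

We shall prove (Theorems \ref{main} and \ref{classes}) that $\Lambda$ determines the $21$ components of $C$, the $15$ components of $H$ and the whole set $K$, for an arbitrarily small $\Gamma$.
The materials are smooth, but need not be analytic or close to constant ones. They are subject to two nondegeneracy conditions, which always hold for isotropic $C$ and $H$
and hold generically in the anisotropic case. We use none of the uniqueness theorems quoted above.

Let us fix the notation. A dot denotes the Euclidean scalar product of vectors or matrices, $\langle\cdot,\cdot\rangle$ is the scalar product in $L^2(\Omega;\D)$,
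and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. For a symmetric operator $Q$ we put $Q[q]:=Qq\cdot\overline q$, so that complex arguments are allowed.
The outer unit normal is $\nu$, the identity matrix is $I$, and $\D_*:=\D\setminus\{0\}$. We give $X$ the norm $\|\cdot\|$ of $C^2(\partial\Omega)$.
The letter $c$ stands for positive constants whose value may change.

Three standard facts will be used repeatedly.
First, the Dirichlet problem for an elasticity system with smooth positive definite tensor is uniquely solvable,
and satisfies the global and local $W^{k,r}$ estimates, $k\ge2$, $1<r<\infty$ (see \cite{ADN}).
Second, a homogeneous distribution in $\R^n$ which is smooth away from the origin has a Fourier transform of the same kind (\cite{Ho}, Theorem 7.1.18);
the two degrees add up to $-n$. The third fact is a dimension count.

\begin{lemma}\label{count}
Let $\Sigma$ be a smooth manifold of dimension $d$ and $V$ a finite-dimensional space.
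Let $b(x)\in\D$ and the linear maps $T_x:V\to\D$ depend smoothly on $x\in\Sigma$.
Then, for almost every $v\in V$, we have $b(x)+T_xv\ne0$ at all points $x$ where the rank of $T_x$ exceeds $d$.
\end{lemma}

\begin{proof}
Near such a point, $d+1$ of the equations $b(x)+T_xv=0$ express $d+1$ coordinates of $v$ as smooth functions of $x$ and of the other coordinates.
So the exceptional set is covered by countably many smooth images of manifolds of dimension $\dim V-1$.
\end{proof}

The paper is arranged as follows.

Section \ref{s2} contains the assumptions and the main theorem. There we also rewrite Problem \ref{P1} as a sweeping process, following Moreau \cite{Mo}.
In this form $\Lambda$ is the boundary map of a linear \emph{tangent system}, plus a bounded term with memory.
Section \ref{s3} provides the solutions of the tangent system which we need. They come from the classical duality proof of the Runge property \cite{Lax}.

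The main obstacle is that one cannot linearize: small loads do not see $H$ and $K$, and lead to the unsolved anisotropic problem for $C$.
We go in the opposite direction. In Section \ref{s4} we expand $\Lambda$ along large loads whose direction turns slowly.
(Large data were used for a static scalar equation in \cite{CaZi}.) We discard the leading term and keep the next two.
The first of them is the rate of dissipation. The second measures the lag of the internal state behind the turning load.

In Section \ref{s5} we show that the dissipation determines the interior stresses of the tangent system, up to a diffeomorphism of $\Omega$ and a linear change of frame.
Here we use the Fourier representation of norms, familiar in convex geometry \cite{Kol}, and the idea of identifying a point with the evaluation of all solutions at that point \cite{LaLiSa}.
In Section \ref{s6} we concentrate the lag on thin layers and obtain the symbol of the operator which governs the sweeping process.
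In Section \ref{s7} an algebraic lemma splits this symbol into its hardening and elastic parts. Then the diffeomorphism and the change of frame are shown to be trivial.

\section{Statement of the problem and reduction to a sweeping process}\label{s2}

Our basic assumptions are the following.

\medskip
{\it (H1) $\Omega$ is a bounded connected open set with $C^\infty$ boundary, and $\Gamma\subseteq\partial\Omega$ is open and nonempty.

\medskip
(H2) $C$ and $H$ are of class $C^\infty$ in $\oO$, symmetric and positive definite.

\medskip
(H3) $K(x)$ is compact and convex, $K(x)=-K(x)$, and $0$ is an interior point of $K(x)$.
The support function $(x,s)\mapsto\max_{k\in K(x)}k\cdot s$ is of class $C^\infty$ in $\oO\times\D_*$.}
\medskip

We define the tangent tensor and the tangent operator by
\begin{equation}\label{tangent}
E:=(C^{-1}+H^{-1}\dev)^{-1},\qquad \mL u:=\dive(Ee(u)).
\end{equation}
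For $f\in X$, let $u_f\in C^\infty(\oO;\R^3)$ solve $\mL u_f=0$ in $\Omega$, $u_f=f$ on $\partial\Omega$. We set
$$
Sf:=\dev(Ee(u_f)),\qquad S_xf:=(Sf)(x),\quad x\in\oO.
$$
Then $S$ is bounded from $X$ to $C(\oO;\D)$.

For $x\in\Omega$, let $j_xu$ be the Taylor polynomial of degree $5$ of $u$ at $x$.
Let $\mJ_x$ be the space of $\R^3$-valued polynomials $v$ of degree at most $5$ such that $(\mL v)(x+z)=O(|z|^4)$ as $z\to0$.
Clearly $j_xu_f\in\mJ_x$. For $y\in\partial\Omega$, let $X_y$ be the set of $f\in X$ vanishing near $y$.
The nondegeneracy conditions are these.

\medskip
{\it (H4) If $y\in\partial\Omega\setminus\Gamma$, then $C(y)^{-1}I$ is not of the form $a\odot\nu(y)$, $a\in\R^3$.

\medskip
(H5) If $x_1,x_2,x_3\in\Omega$ are distinct and $y\in\partial\Omega$, then
$$
f\mapsto\big(j_{x_1}u_f,\ j_{x_2}u_f,\ j_{x_3}u_f,\ \partial_\nu u_f(y)\big)
$$
maps $X_y$ onto $\mJ_{x_1}\times\mJ_{x_2}\times\mJ_{x_3}\times\R^3$.}
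\medskip

\begin{remark}
{\rm Condition (H4) is void if $\Gamma=\partial\Omega$. It holds whenever a hydrostatic pressure shortens every fibre, that is, whenever $C^{-1}I$ is positive definite.
Neither (H4) nor (H5) involves $K$.}
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Assume (H1). Let $(C_1,H_1,K_1)$ and $(C_2,H_2,K_2)$ be two materials satisfying (H2)-(H5).
If $\Lambda_1(F)=\Lambda_2(F)$ for every load $F$, then
$$
C_1=C_2,\qquad H_1=H_2,\qquad K_1=K_2\qquad\mbox{in }\oO.
$$
\end{theorem}

Its range of application is described by the next statement, to be proved in Section \ref{s3}.

\begin{theorem}\label{classes}
Assume (H1)-(H2).

(I) If $C(x)$ is isotropic and $H(x)$ is a multiple of the identity for every $x$, then (H4) and (H5) hold.

(II) If $C$ and $H$ are real analytic in a neighbourhood of $\oO$, then (H5) holds.

(III) The pairs $(C,H)$ satisfying (H4) and (H5) contain a dense $G_\delta$ subset of the set of pairs satisfying (H2), in the $C^\infty(\oO)$ topology.
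\end{theorem}

We now reformulate the direct problem. For $q\in L^2(\Omega;\D)$, let $v_q\in H^1_0(\Omega;\R^3)$ solve $\dive(E(e(v_q)+q))=0$. We set
$$
\mG q:=\dev\big(E(e(v_q)+q)\big),\qquad M:=H-\mG.
$$
These operators are bounded and symmetric in $L^2(\Omega;\D)$, and
\begin{equation}\label{Gmin}
\langle\mG q,q\rangle=\min_{v\in H^1_0}\int_\Omega E[e(v)+q]\,dx.
\end{equation}
Further, we put
$$
\widetilde K(x):=H(x)^{-1}K(x),\qquad R(x,s):=\max_{k\in\widetilde K(x)}k\cdot s,
$$
and denote by $\mK$ the set of $q\in L^2(\Omega;\D)$ with $q(x)\in\widetilde K(x)$ a.e.
By (H3), $R(x,\cdot)$ is a norm and $R$ is smooth in $\oO\times\D_*$. Its gradient and Hessian with respect to $s$ are written $R'$ and $R''$.
They are positively homogeneous of degrees $0$ and $-1$, and $R''(x,s)s=0$.

\begin{proposition}\label{equiv}
Assume (H1)-(H3) and let $F$ be a load. Then $M$ is coercive, and the substitution $q=H^{-1}\dev\sigma-p$ transforms Problem \ref{P1} into

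\begin{problem}\label{P3}
Find $q\in H^1(0,2;L^2(\Omega;\D))$ such that $q(0)=0$ and, for a.e.\ $t$,
\begin{equation}\label{sweep}
q(t)\in\mK,\qquad S\dot F(t)-M\dot q(t)\in N_{\mK}(q(t)).
\end{equation}
\end{problem}

\noindent
Both problems have a unique solution, and
\begin{equation}\label{output}
\Lambda(F)(t,h)=\int_\Omega Ee(u_{F(t)})\cdot e(u_h)\,dx+\langle q(t),Sh\rangle.
\end{equation}
\end{proposition}

\begin{proof}
For $q,p\in\D$ we have
$$
E[q]=\sup_{\sigma\in\Sy}\big(2\sigma\cdot q-C^{-1}[\sigma]-H^{-1}[\dev\sigma]\big)\le C[q-p]+H[p].
$$
With $p=(1-\theta)q$ and $\theta>0$ small, this gives $E[q]\le(1-\theta)H[q]$ in $\oO$.
Taking $v=0$ in \eqref{Gmin}, we get $M\ge\theta H$.

With $q$ as in the statement, the law $\sigma=C(e(u)-p)$ becomes $\sigma=E(e(u)+q)$.
Hence equilibrium and the boundary condition amount to $u=u_F+v_q$. It follows that $\dev\sigma=SF+\mG q$ and
$$
Hp=SF-Mq.
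$$
In particular, $p(0)=0$ if and only if $q(0)=0$. Moreover $\dev\sigma-Hp=Hq$, and $\dot p\in N_K(Hq)$ is equivalent to $H\dot p\in N_{\widetilde K}(q)$.
This is \eqref{sweep}. Conversely, the same formulas build a solution $(u,p)$ from a solution $q$.

In the scalar product $\langle M\cdot,\cdot\rangle$, \eqref{sweep} is the subgradient flow of the indicator function of $\mK$, with forcing term $M^{-1}S\dot F$.
The forcing term is square integrable and the initial value lies in $\mK$. So there is a unique solution, and it is of class $H^1$ in time (\cite{Br}, Theorem 3.6).
Finally, \eqref{output} follows by choosing $\widetilde h=u_h$ in \eqref{data}, since $\int_\Omega Ee(u_h)\cdot e(v_q)\,dx=0$.
\end{proof}

When two materials are considered, the corresponding objects carry an index $j\in\{1,2\}$; for instance, we write $S^j$, $R_j$, $M_j$.

\section{Solutions to the tangent system}\label{s3}

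We start with polynomial solutions. Fix $x_0\in\Omega$ and set $\mL_0v:=\dive(E(x_0)e(v))$.

\begin{lemma}\label{poly}
Assume (H1)-(H2).

(I) The dimension of $\mJ_{x_0}$ does not depend on $x_0$, $C$, $H$.

(II) For every affine map $a:\R^3\to\D$ there is $v\in\mJ_{x_0}$ with $\dev(Ee(v))(x_0+z)=a(z)+O(|z|^2)$.

(III) There are $v\in\mJ_{x_0}$ and a homogeneous polynomial $P:\R^3\to\D$ of degree $4$, vanishing only at the origin, such that
$\dev(Ee(v))(x_0+z)=P(z)+O(|z|^5)$.
\end{lemma}

\begin{proof}
In any orthonormal coordinates $z=(z_1,z')$, the coefficient of $\partial_1^2$ in $\mL_0$ is an invertible matrix.
Write $v=\sum_k z_1^kv_k(z')$. Then the equation $\mL_0v=w$ determines $v_2,v_3,\dots$ recursively from $v_0$, $v_1$ and $w$, and the recursion respects homogeneity.
In particular, $\mL_0$ maps the homogeneous polynomials of degree $k+2$ onto those of degree $k$.
Proceeding degree by degree, we see that the Taylor polynomial of degree $3$ of $\mL v$ at $x_0$ takes all possible values when $\deg v\le5$. This gives (I).
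We also see that each quadratic polynomial $v$ with $\mL v(x_0)=0$ can be completed to an element of $\mJ_{x_0}$ by adding terms of degrees $3$, $4$, $5$ in $z$.

To prove (II), choose a linear function $\pi$ with $\nabla\pi=-\dive a$.
Every affine symmetric field is the strain of a quadratic polynomial. So there is a quadratic $v$ with
$(Ee(v))(x_0+z)=a(z)+\pi(z)I+O(|z|^2)$. Then $\mL v(x_0)=0$, and we complete $v$ as above.

For (III), let $V$ be the space of homogeneous solutions of degree $5$ of $\mL_0v=0$. After translation to $x_0$, they belong to $\mJ_{x_0}$.
Given a unit vector $z$, choose the coordinates so that $z=(0,0,1)$. The data $v_0=b_3z_3^5+b_2z_2z_3^4$ and $v_1=b_1z_3^4$, with $b_i\in\R^3$, show that $\nabla v(z)$ is arbitrary for $v\in V$.
Hence $v\mapsto\dev(E(x_0)e(v)(z))$ has rank $5$. By Lemma \ref{count} on the unit sphere, $P:=\dev(E(x_0)e(v))$ has the required property for a.e.\ $v\in V$.
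\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
In case (I), $C^{-1}I$ is invertible, while $a\odot\nu$ is not. So (H4) holds.

In cases (I) and (II), $E$ has a smooth positive definite extension to a neighbourhood $\Omega'$ of $\oO$ with the following property:
a solution of $\mL w=0$ in a connected open subset of $\Omega'$, which vanishes in some ball, vanishes identically.
In case (I) we take an isotropic extension and apply the unique continuation theorem for the Lam\'e system \cite{AlMo}.
In case (II) the solutions are analytic \cite{MoNi}. We show that this property implies (H5).

Let $\zeta$ be a distribution of order at most $5$ supported in $\{x_1,x_2,x_3\}$, and let $\eta\in\R^3$. Suppose that
$$
\ell(u):=\zeta(u)+\eta\cdot\partial_\nu u(y)
$$
vanishes on $u_f$ for all $f\in X_y$. We have to prove that $\eta=0$, and that $\zeta(\varphi)=0$ whenever $j_{x_i}\varphi\in\mJ_{x_i}$ for $i=1,2,3$.

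Choose an open ball $O\subset\Omega'$ centred on $\Gamma$, with $O\cap\partial\Omega\subset\Gamma$, whose closure does not contain $y,x_1,x_2,x_3$.
For $\varphi\in C_c^\infty(\Omega\cup O;\R^3)$, let $z_\varphi$ solve $\mL z_\varphi=\varphi$ in $\Omega$, $z_\varphi=0$ on $\partial\Omega$.
By elliptic regularity, $w(\varphi):=\ell(z_\varphi)$ defines a distribution in $\Omega\cup O$. It vanishes in $O\setminus\oO$.
The trace $f$ of $\varphi$ belongs to $X_y$, and $z_{\mL\varphi}=\varphi-u_f$. Therefore $w(\mL\varphi)=\ell(\varphi)=\zeta(\varphi)$, that is, $\mL w=\zeta$.
By unique continuation, $w$ is supported in $\{x_1,x_2,x_3\}$.
Since $\mL$ is elliptic, it raises the order of a distribution with finite support by exactly two. So $w$ has order at most $3$.
If $j_{x_i}\varphi\in\mJ_{x_i}$ for all $i$, we conclude that $\zeta(\varphi)=w(\mL\varphi)=0$.

Next, take $v\in C^\infty(\oO;\R^3)$ vanishing on $\partial\Omega$ and near the points $x_i$, with $\partial_\nu v(y)=\eta$.
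Approximate $\mL v$ in $L^4(\Omega)$ by functions $\varphi_n\in C_c^\infty(\Omega;\R^3)$ which vanish in a fixed neighbourhood of the points $x_i$.
Then $z_{\varphi_n}\to v$ in $W^{2,4}(\Omega)\subset C^1(\oO)$, and in $C^\infty$ near each $x_i$. Hence $|\eta|^2=\ell(v)=\lim w(\varphi_n)=0$.
This proves (I) and (II).

As for (III), let $Q_m$ be the compact set of quadruples $(x_1,x_2,x_3,y)$ such that the $x_i$ have distance at least $1/m$ from each other and from $\partial\Omega$.
Surjectivity at one quadruple is ensured by finitely many $f\in X_y$, which also belong to $X_{y'}$ for $y'$ near $y$.
Their images depend continuously on the quadruple and on $(C,H)$, and the target has constant dimension by Lemma \ref{poly} (I).
So the pairs for which (H5) holds on $Q_m$ form an open set. This set is dense, because it contains the polynomial pairs by (II).

Condition (H4) is open as well. To see that it is dense, add to $C^{-1}$ a small constant symmetric operator. This adds an arbitrary small $e\in\Sy$ to $C^{-1}I$.
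The forbidden values $e=a\odot\nu(y)-C(y)^{-1}I$ form a smooth image of $\R^3\times\partial\Omega$, which is a null set in the six-dimensional space $\Sy$.
Baire's theorem completes the proof.
\end{proof}

From now on, (H1) is in force and all materials satisfy (H2)-(H5). We set
$$
V(x_0):=\{f\in X:\ j_{x_0}u_f=0\}.
$$
By interior estimates, $|Sf(x_0+z)|\le c\|f\|\,|z|^5$ for $f\in V(x_0)$ and $z$ small.

\begin{lemma}\label{rich}
Let $x_0\in\Omega$.

(I) If $x_1,x_2,x_3\in\Omega$ are distinct, then $(S_{x_1},S_{x_2},S_{x_3})$ maps $X$ onto $\D^3$.

(II) The expansions in Lemma \ref{poly} (II)-(III) are attained by $Sf$, for suitable $f\in X$.

(III) $S_xV(x_0)=\D$ if $x\in\Omega\setminus\{x_0\}$ or $x\in\Gamma$. If $y\in\partial\Omega\setminus\Gamma$, both $S_yV(x_0)$ and $S_yX$ have dimension $3$.

(IV) Let $f\in X$ and let $Q\subset\oO\setminus\{x_0\}$ be compact. The set of $v\in V(x_0)$ such that $S(f+v)$ has no zeros in $Q$ is open and dense in $V(x_0)$.
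Moreover, the set of $f\in X$ such that $Sf$ has no zeros in $\oO$ is open and dense in $X$.
\end{lemma}

\begin{proof}
Statements (I), (II) and the case $x\in\Omega$ of (III) follow at once from (H5) and Lemma \ref{poly}.

Let $y\in\Gamma$ and $e\in\Sy$. Take $f\in X$ equal to $e(x-y)$ near $y$. By (H5), we can add to it an element of $X_y$ so as to obtain $j_{x_0}u_f=0$ and $\partial_\nu u_f(y)=e\nu$.
Then $\nabla u_f(y)=e$, whence $S_yV(x_0)=\D$.

If $y\in\partial\Omega\setminus\Gamma$, then $X_y=X$ and $S_yf=\dev(E(a\odot\nu))$, where $a=\partial_\nu u_f(y)$. By (H5), $a$ is arbitrary for $f\in V(x_0)$.
The kernel of $e\mapsto\dev(Ee)$ is spanned by $E^{-1}I=C^{-1}I$. So (H4) shows that $S_yf=0$ only if $a=0$. This proves (III).

In (IV), openness is clear. By compactness, there is a finite-dimensional subspace of $V(x_0)$ on which $S_y$ has rank at least $3$ for all $y\in Q\cap\partial\Omega$.
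Lemma \ref{count} with $\Sigma=\partial\Omega$ provides an arbitrarily small $v$ such that $S(f+v)$ has no zeros in $Q\cap\partial\Omega$, hence none in a neighbourhood of it.
The rest of $Q$ is contained in a compact subset of $\Omega\setminus\{x_0\}$, where the rank is $5$. A second, smaller perturbation removes the zeros there.
The same argument applies with $X$ and $\oO$ in place of $V(x_0)$ and $Q$.
\end{proof}

The next lemma says that the points of $\Gamma$ can be recognized from the maps $S_x$.

\begin{lemma}\label{bdry}
Consider two materials, and let $j,k\in\{1,2\}$, $y\in\Gamma$, $y'\in\oO$. If $S^j_y=AS^k_{y'}$ for some linear map $A:\D\to\D$, then $y'=y$.
\end{lemma}

\begin{proof}
Choose $e\in\Sy$ outside the subspace $\R\,C_j(y)^{-1}I+\{a\odot\nu(y):a\in\R^3\}$, whose dimension is at most $4$.
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $0$, and let $f_n$ be the restriction to $\partial\Omega$ of $\chi(n(x-y))\,e(x-y)$, with $n$ large.
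The strain of $u^j_{f_n}$ at $y$ has the form $e+a_n\odot\nu(y)$. It stays at a positive distance from $\R\,C_j(y)^{-1}I$, so $|S^j_yf_n|\ge c$.
On the other hand, $f_n\to0$ in $H^1(\partial\Omega)$, and the supports shrink to $y$.
If $y'\ne y$, the local estimates give $S^k_{y'}f_n\to0$, a contradiction.
\end{proof}

\section{Large loads}\label{s4}

We call $f\in X$ \emph{regular} if $Sf$ has no zeros in $\oO$. For $f\in X$ we define the dissipation
$$
\Phi(f):=\int_\Omega R(x,Sf(x))\,dx.
$$
For regular $f$ and $g\in X$, we define
$$
\phi(f,g):=R''(\cdot,Sf)\,Sg,\qquad B(f,g):=\langle M\phi(f,g),\phi(f,g)\rangle.
$$

\begin{lemma}\label{expansion}
Let $f,g\in X$ be such that $f_t:=f+(t-1)_+\,g$ is regular for all $t\in[0,2]$. Let $q_\ep$ solve Problem \ref{P3} with the load
$$
F_\ep(t):=\ep^{-1}\int_0^tf_\tau\,d\tau,\qquad\ep>0.
$$
Then, for $h\in X$ and $\theta\in C([1,2])$, we have, as $\ep\to0$,
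\begin{equation}\label{exp}
\int_1^2\theta\,\langle q_\ep,Sh\rangle\,dt=\int_1^2\theta\,\langle R'(\cdot,Sf_t),Sh\rangle\,dt
-\ep\int_1^2\theta\,\langle M\phi(f_t,g),\phi(f_t,h)\rangle\,dt+o(\ep).
\end{equation}
\end{lemma}

\begin{proof}
We write $q=q_\ep$, $s(t)=Sf_t$ and $q_0(t)=R'(\cdot,s(t))\in\mK$. By \eqref{sweep}, $n:=s-\ep M\dot q$ satisfies
\begin{equation}\label{normal}
\langle n,k-q\rangle\le0\qquad\forall\,k\in\mK
\end{equation}
for a.e.\ $t$. Taking $k=q(t\pm\delta)$ and letting $\delta\to0$, we get
\begin{equation}\label{orth}
\ep\langle M\dot q,\dot q\rangle=\langle s,\dot q\rangle.
\end{equation}
Moreover, \eqref{normal} means that $q(t,x)$ belongs to the subdifferential of $R(x,\cdot)$ at $n(t,x)$, for a.e.\ $x$.
Recall that $|s|\ge c$. We use Taylor's formula where $|n-s|\le|s|/2$, and the boundedness of $\widetilde K$ elsewhere. This yields the pointwise estimates
\begin{equation}\label{taylor}
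|q-q_0|\le c\,\ep|M\dot q|,\qquad |q-q_0+\ep R''(\cdot,s)M\dot q|\le c\,\ep^2|M\dot q|^2.
\end{equation}

Set $d(t):=\langle s,q_0-q\rangle$. Then $d\ge0$, because $q_0$ maximizes $\langle s,\cdot\rangle$ on $\mK$.
In $(0,1)$, $s$ and $q_0$ are constant. There $d$ is nonincreasing by \eqref{orth}, and \eqref{normal} with $k=q_0$ gives
$$
d\le-\frac\ep2\,\frac{d}{dt}\langle M(q-q_0),q-q_0\rangle.
$$
Integrating over $(0,1)$, we find $d(1)\le c\,\ep$.

In $(1,2)$ we have $\dot q_0=\phi(f_t,g)$ and $\langle s,\dot q_0\rangle=0$. By \eqref{orth} and the first estimate in \eqref{taylor},
\begin{align*}
\ep\int_1^2\langle M\dot q,\dot q\rangle\,dt&=\int_1^2\langle s,\dot q-\dot q_0\rangle\,dt=d(1)-d(2)-\int_1^2\langle Sg,q-q_0\rangle\,dt\\
&\le c\,\ep+c\,\ep\,\|\dot q\|_{L^2((1,2)\times\Omega)}.
\end{align*}
As $M$ is coercive, $\dot q$ is bounded in $L^2((1,2)\times\Omega)$, uniformly in $\ep$.
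By \eqref{taylor}, $q\to q_0$ in this space, and so $\dot q\rightharpoonup\dot q_0$ weakly.
The second estimate in \eqref{taylor} now shows that
$$
\ep^{-1}(q-q_0)+R''(\cdot,s)M\dot q\to0\qquad\mbox{in }L^1((1,2)\times\Omega).
$$
Multiplying by $\theta\,Sh$ and integrating, we obtain \eqref{exp}.
\end{proof}

\begin{proposition}\label{invariants}
If $\Lambda_1=\Lambda_2$, then $\Phi_1=\Phi_2$ in $X$. Moreover, $B_1(f,g)=B_2(f,g)$ for all $g\in X$ and all $f\in X$ which are regular for both materials.
\end{proposition}

\begin{proof}
Let $f$ be regular for both materials. Since $B_j$ is quadratic in $g$, we may assume that $g$ is so small that Lemma \ref{expansion} applies to both.
For $F=F_\ep$, the first term in \eqref{output} is $\ep^{-1}$ times a quantity independent of $\ep$.
Hence each of the two integrals on the right of \eqref{exp} has the same value for the two materials.
As $\theta$ is arbitrary and the integrands are continuous, we may evaluate them at $t=1$.
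The choice $h=f$ in the first one gives $\Phi_1(f)=\Phi_2(f)$, and the choice $h=g$ in the second one gives $B_1(f,g)=B_2(f,g)$.
Finally, $\Phi_1$ and $\Phi_2$ are continuous, and the elements regular for both materials are dense by Lemma \ref{rich} (IV).
\end{proof}

\section{The dissipation term}\label{s5}

The function $\Phi$ is a superposition of norms, each of which depends on only five linear functionals of $f$. We shall see that these functionals can be read off from $\Phi$.
We begin with a representation formula.

\begin{lemma}\label{fourier}
There is a continuous function $\rho:\oO\times\D_*\to\R$, homogeneous of degree $-6$ in the second variable, such that $\rho(x,\cdot)\not\equiv0$ for every $x$, and
\begin{equation}\label{second}
R(x,s+k)+R(x,s-k)-2R(x,s)=\int_{\D}e^{i\eta\cdot s}\,(1-\cos(\eta\cdot k))\,\rho(x,\eta)\,d\eta,\qquad s,k\in\D.
\end{equation}
\end{lemma}

\begin{proof}
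Let $\rho(x,\cdot)$ be the restriction to $\D_*$ of the Fourier transform of $-2(2\pi)^{-5}R(x,\cdot)$.
It is smooth, real and homogeneous of degree $-6$, and it depends continuously on $x$. It is not identically zero, because $R(x,\cdot)$ is not a polynomial.
The integral in \eqref{second} converges absolutely, since $\int(1-\cos(\eta\cdot k))|\eta|^{-6}d\eta=c|k|$.
The two sides of \eqref{second}, as functions of $s$, have the same Fourier transform in $\D_*$. So they differ by a polynomial.
Both tend to zero as $|s|\to\infty$, and therefore they coincide.
\end{proof}

\begin{proposition}\label{match}
Assume that $\Phi_1=\Phi_2$. Then there are a $C^\infty$ diffeomorphism $\psi$ of $\Omega$ onto itself and a smooth field $A$ of invertible linear maps of $\D$ such that,
with $J:=|\det D\psi|$,
\begin{equation}\label{matchS}
S^2_{\psi(x)}=A(x)S^1_x,
\end{equation}
\begin{equation}\label{matchR}
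R_1(x,s)=J(x)\,R_2(\psi(x),A(x)s),
\end{equation}
for all $x\in\Omega$ and $s\in\D$.
\end{proposition}

\begin{proof}
We divide the proof into five steps.

\smallskip
\emph{Step 1: an identity between measures.}
Let $(h_k)_{k\in\N}$ be dense in $X$, and let $Y:=\Omega\times\D_*$. We define $\iota_j:Y\to\R^{\N}$ by
$$
\iota_j(x,\eta):=(\eta\cdot S^j_xh_k)_{k\in\N}.
$$
This map is continuous, and it is injective by Lemma \ref{rich} (I). As $Y$ is $\sigma$-compact, it carries Borel sets into Borel sets.
For $h\in X$, let $\mu^h_j$ be the image under $\iota_j$ of the finite signed measure
$$
(1-\cos(\eta\cdot S^j_xh))\,\rho_j(x,\eta)\,dx\,d\eta.
$$
If $f=\sum_k\alpha_kh_k$ is a finite sum, \eqref{second} gives
$$
\int_{\R^\N}e^{i\sum_k\alpha_k\tau_k}\,d\mu_j^h(\tau)=\Phi_j(f+h)+\Phi_j(f-h)-2\Phi_j(f).
$$
So $\mu_1^h$ and $\mu_2^h$ have the same finite-dimensional marginals. Hence
\begin{equation}\label{measures}
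\mu_1^h=\mu_2^h\qquad\forall\,h\in X.
\end{equation}

\emph{Step 2: almost every point has a partner.}
By \eqref{measures}, $\mu_1^h$ is concentrated on $\iota_2(Y)$. For each $x$ there is $k$ with $S^1_xh_k\ne0$.
Since $\iota_1$ is injective, it follows that $\rho_1=0$ a.e.\ in the set where $\iota_1\notin\iota_2(Y)$.
Therefore, for a.e.\ $x\in\Omega$, there is an open ball $O\subset\D_*$ with the following property.
For a.e.\ $\eta\in O$ there is a unique $(y(\eta),\zeta(\eta))\in Y$ such that
$$
\eta\cdot S^1_x=\zeta(\eta)\cdot S^2_{y(\eta)}\qquad\mbox{on }X.
$$
For a.e.\ $(\eta,\eta')\in O\times O$, this holds at $\eta$, at $\eta'$ and at $\eta'':=(\eta+\eta')/2$. Then
$$
\zeta(\eta)\cdot S^2_{y(\eta)}+\zeta(\eta')\cdot S^2_{y(\eta')}=2\zeta(\eta'')\cdot S^2_{y(\eta'')}.
$$
The three coefficients are nonzero, so Lemma \ref{rich} (I) forces the three points to coincide.
Hence $y(\eta)$ is a.e.\ equal to a constant $y$. A set of positive measure spans $\D$, and both $S^1_x$ and $S^2_y$ have rank $5$.
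We conclude that $S^2_y=AS^1_x$ for an invertible map $A$.

The pairs $(x,y)\in\Omega\times\Omega$ related in this way are those for which $(S^1_x,S^2_y)$ has rank $5$. So they form a closed subset of $\Omega\times\Omega$.
By Lemma \ref{rich} (I), this subset is the graph of a bijection $\psi:\Omega_1\to\Omega_2$ between two $\sigma$-compact subsets of $\Omega$.
Both $\psi$ and $\psi^{-1}$ preserve Borel sets, and \eqref{matchS} holds in $\Omega_1$. We have just proved that $\Omega_1$ has full measure.

\smallskip
\emph{Step 3: comparison of the norms.}
Let $W\subseteq\Omega_1$ be a Borel set. We evaluate \eqref{measures} on $\iota_1(W\times\D_*)=\iota_2(\psi(W)\times\D_*)$ and use \eqref{second} with $s=0$. This gives
$$
\int_WR_1(x,S^1_xh)\,dx=\int_{\psi(W)}R_2(y,S^2_yh)\,dy=\int_WR_2(\psi(x),A(x)S^1_xh)\,d\gamma(x),
$$
where $\gamma(W)$ is the Lebesgue measure of $\psi(W)$. At each $x$, both integrands are positive for some $h=h_k$.
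Hence $d\gamma=J\,dx$ for a function $J$ with $0<J<\infty$ a.e.
As the vectors $S^1_xh_k$ are dense in $\D$, \eqref{matchR} holds with this $J$ for a.e.\ $x$ and all $s$.
The norms $R_j(x,\cdot)$ are uniformly equivalent to the Euclidean one. So there is $c_0$ such that
$$
\Omega_0:=\{x\in\Omega_1:\ |A(x)|\,|A(x)^{-1}|\le c_0\}
$$
has full measure in $\Omega$.

\smallskip
\emph{Step 4: $\psi$ is a homeomorphism of $\Omega$.}
Let $x_n\in\Omega_0$ and $x_n\to x\in\Omega$. Along a subsequence, $\psi(x_n)\to y\in\oO$.
Choose $g_1,\dots,g_5\in X$ such that the $S^1_xg_i$ form a basis of $\D$. Applying \eqref{matchS} to the $g_i$, we see that $A(x_n)$ has a limit $A$, and that $S^2_y=AS^1_x$.
By Lemma \ref{rich} (III), $S^2_y\ne0$, so $A\ne0$. The bound defining $\Omega_0$ then shows that $A$ is invertible and satisfies the same bound.
Thus $S^2_y$ has rank $5$. This excludes $y\in\partial\Omega\setminus\Gamma$, while Lemma \ref{bdry} excludes $y\in\Gamma$.
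So $y\in\Omega$, which means that $x\in\Omega_0$ and $y=\psi(x)$.

Since $\Omega_0$ is dense, we obtain that $\Omega_0=\Omega$ and that $\psi$ is continuous.
Exchanging the two materials, we obtain that $\Omega_2=\Omega$ and that $\psi^{-1}$ is continuous.

\smallskip
\emph{Step 5: smoothness.}
Fix $x_0\in\Omega$, set $y_0:=\psi(x_0)$, and choose $g_1,\dots,g_5$ as above at $x_0$.
For $f\in X$, let $\beta_j\in\R^5$ be the vector of coordinates of $S^jf$ in the frame $S^jg_1,\dots,S^jg_5$.
The functions $\beta_1$ and $\beta_2$ are smooth near $x_0$ and $y_0$, respectively, and $\beta_1=\beta_2\circ\psi$.
By Lemma \ref{rich} (II), we can choose $f$ such that $S^2f$ vanishes at $y_0$ and has an injective differential there.
Then $\beta_2$ has a smooth local left inverse, and so $\psi$ is smooth near $x_0$. The same holds for $\psi^{-1}$.
Now $A$ is smooth by \eqref{matchS}, $J=|\det D\psi|$ a.e.\ by the change of variables formula, and \eqref{matchR} holds everywhere by continuity.
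\end{proof}

\section{The lag term}\label{s6}

For $x\in\Omega$ and $\xi\in\R^3\setminus\{0\}$, we introduce the quadratic forms
\begin{equation}\label{symbol}
G(x,\xi)[e]:=\min_{a\in\R^3}E(x)[e+\xi\odot a],\quad e\in\Sy,\qquad\quad m(x,\xi)[q]:=H(x)[q]-G(x,\xi)[q],\quad q\in\D.
\end{equation}
They are continuous, even and homogeneous of degree $0$ in $\xi$. The form $G$ is well known in the theory of elastic microstructures (see, e.g., \cite{Ko}).
The next lemma shows that $m$ is the symbol of $M$.

\begin{lemma}\label{local}
Let $x_0\in\Omega$, and let $\varphi_\delta\in L^2(\Omega;\D)$ be extended by zero.
Assume that $\chi_\delta(z):=\varphi_\delta(x_0+\delta z)$ converges to $\chi$ in $L^2(\R^3;\D)$ as $\delta\to0$. Then
$$
\delta^{-3}\langle M\varphi_\delta,\varphi_\delta\rangle\to(2\pi)^{-3}\int_{\R^3}m(x_0,\xi)[\widehat\chi(\xi)]\,d\xi.
$$
\end{lemma}

\begin{proof}
The term containing $H$ is treated by Plancherel's theorem. By \eqref{Gmin}, with $\Omega_\delta:=(\Omega-x_0)/\delta$,
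$$
\delta^{-3}\langle\mG\varphi_\delta,\varphi_\delta\rangle=\min_{v\in H^1_0(\Omega_\delta)}\int_{\Omega_\delta}E(x_0+\delta z)[e(v)+\chi_\delta]\,dz.
$$
Let $\mathcal E$ be the closure in $L^2(\R^3;\Sy)$ of the strains of test functions, and let
$$
I_0:=\min_{e\in\mathcal E}\int_{\R^3}E(x_0)[e+\chi]\,dz.
$$
Using a fixed test function as a competitor, we see that the upper limit of the minima is at most $I_0$.
The strains of the minimizers are bounded in $\mathcal E$. Since $E(x_0+\delta z)\to E(x_0)$ boundedly and pointwise, weak lower semicontinuity shows that the lower limit is at least $I_0$.
Finally, $\mathcal E$ consists of the fields whose Fourier transform has the form $\xi\odot a(\xi)$ a.e.
Hence $I_0=(2\pi)^{-3}\int G(x_0,\xi)[\widehat\chi(\xi)]\,d\xi$.
\end{proof}

In the rest of this section we assume that $\Lambda_1=\Lambda_2$, so that Propositions \ref{invariants} and \ref{match} apply. We fix $x_0\in\Omega$ and set
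\begin{equation}\label{LU}
y_0:=\psi(x_0),\qquad L:=D\psi(x_0),\qquad U:=J(x_0)^{-1/2}\,(A(x_0)^*)^{-1},
\end{equation}
where the star denotes the adjoint. Our aim is to prove that the quadratic form
$$
N(\xi)[q]:=m_1(x_0,\xi)[q]-m_2(y_0,L^{-T}\xi)[Uq],\qquad q\in\D,
$$
vanishes. We denote by $P$ the polynomial of Lemma \ref{poly} (III) for the first material, and we write $R''(s)$ for $R_1''(x_0,s)$.

\begin{lemma}\label{blowup}
Let $s'\in\D$, and let $a:\R^3\to\D$ be an affine map such that $P+a$ has no zeros. Then $\chi(z):=R''(P(z)+a(z))\,s'$ satisfies
$$
\int_{\R^3}N(\xi)[\widehat\chi(\xi)]\,d\xi=0.
$$
\end{lemma}

\begin{proof}
We first construct $f_0\in X$ such that
\begin{equation}\label{f0}
S^1f_0(x_0+z)=P(z)+O(|z|^5),\qquad S^1f_0\ne0\ \mbox{ in }\oO\setminus\{x_0\},\qquad S^2f_0\ne0\ \mbox{ in }\oO\setminus\{y_0\}.
\end{equation}
Lemma \ref{rich} (II) gives $f$ with the first property. If $v\in V^1(x_0)$, then $|S^1v(x_0+z)|\le c\|v\|\,|z|^5$ for small $z$.
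By \eqref{matchS}, the same is true if $v\in V^2(y_0)$.
So there is $r>0$ such that $S^1(f+v_1+v_2)$ has no zeros in $0<|x-x_0|\le r$, whenever $v_1\in V^1(x_0)$ and $v_2\in V^2(y_0)$ have norm at most $1$.
By Lemma \ref{rich} (IV), we choose $v_1$ so that $S^1(f+v_1)$ has no zeros in $\oO\cap\{|x-x_0|\ge r\}$.
Then we choose $v_2$, small enough to preserve this property, so that $S^2(f+v_1+v_2)$ has no zeros on $\partial\Omega$.
In view of \eqref{matchS}, $f_0:=f+v_1+v_2$ satisfies \eqref{f0}.

Next, we choose $f_1,f_2,g\in X$ with
$$
S^1f_1(x_0+z)=a(z)-a(0)+O(|z|^2),\qquad S^1_{x_0}f_2=a(0),\qquad S^1_{x_0}g=s',
$$
and we set $f^\delta:=f_0+\delta^3f_1+\delta^4f_2$. Then
\begin{equation}\label{profile}
\delta^{-4}S^1f^\delta(x_0+\delta z)\to P(z)+a(z)\qquad\mbox{locally uniformly}.
\end{equation}
Moreover, by \eqref{f0},
$$
|S^1f^\delta(x)|\ge c|x-x_0|^4-c'\delta^3|x-x_0|-c'\delta^4,\qquad x\in\oO.
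$$
We use this estimate where $|x-x_0|/\delta$ is large, and \eqref{profile} elsewhere. For small $\delta$ we obtain
$$
|S^1f^\delta(x)|\ge c\,(\delta+|x-x_0|)^4,\qquad|S^2f^\delta(y)|\ge c\,(\delta+|y-y_0|)^4\qquad\mbox{in }\oO.
$$
The second bound follows from the first one and \eqref{matchS} near $y_0$, and from \eqref{f0} away from $y_0$. In particular, $f^\delta$ is regular for both materials.

Put $\varphi_{j,\delta}:=\delta^4\phi_j(f^\delta,g)$. Differentiating \eqref{matchR} twice in $s$ and using \eqref{matchS}, we get
$$
\varphi_{1,\delta}(x)=J(x)A(x)^*\varphi_{2,\delta}(\psi(x)).
$$
The functions $\varphi_{1,\delta}(x_0+\delta z)$ and $\varphi_{2,\delta}(y_0+\delta z)$ are bounded by $c(1+|z|)^{-4}$.
By \eqref{profile} and dominated convergence, they converge in $L^2(\R^3)$ to $\chi$ and to
$$
\chi_2(z):=J(x_0)^{-1/2}\,U\chi(L^{-1}z),
$$
respectively. We have $\langle M_1\varphi_{1,\delta},\varphi_{1,\delta}\rangle=\langle M_2\varphi_{2,\delta},\varphi_{2,\delta}\rangle$ by Proposition \ref{invariants}.
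Thus Lemma \ref{local} yields
$$
\int m_1(x_0,\xi)[\widehat\chi(\xi)]\,d\xi=\int m_2(y_0,\xi')[\widehat\chi_2(\xi')]\,d\xi'.
$$
Since $\widehat\chi_2(\xi')=J(x_0)^{1/2}U\widehat\chi(L^T\xi')$, the substitution $\xi'=L^{-T}\xi$ concludes the proof.
\end{proof}

\begin{proposition}\label{symbols}
$N(\xi)=0$ for every $\xi\ne0$.
\end{proposition}

\begin{proof}
Fix a unit vector $\xi_0$ and $s'\in\D$, and set
$$
\Theta(s):=N(\xi_0)[R''(s)s'],\qquad s\in\D_*.
$$
This function is smooth, even and homogeneous of degree $-2$. We first show that $\Theta=0$.

Choose $s_1\in\D$ outside the null set $\R\cdot P(\R^3)$, which is parametrized by $\R$ and the unit sphere. By homogeneity and compactness,
\begin{equation}\label{proper}
|P(z)+ts_1|\ge c\,(|z|^4+|t|),\qquad z\in\R^3,\ t\in\R.
\end{equation}
Next, choose $s_0$ outside the null set $\{-P(w)-ts_1:\ w\in\xi_0^\perp,\ t\in\R\}$, and take
$$
a(z):=s_0+\lambda(\xi_0\cdot z)s_1.
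$$
We write $z=w+\lambda^{-1}t\xi_0$, with $w\in\xi_0^\perp$. As $\lambda\to\infty$, $P(z)+a(z)$ converges to $P(w)+ts_1+s_0\ne0$, locally uniformly in $(w,t)$.
Together with \eqref{proper}, this gives, for large $\lambda$,
$$
|P(z)+a(z)|\ge c\,(1+|w|^4+|t|).
$$
So Lemma \ref{blowup} applies. Let $\chi_\lambda(w,t)$ be its function $\chi$ in the new variables.
As $(1+|w|^4+|t|)^{-1}$ is square integrable, $\chi_\lambda$ converges in $L^2$ to $R''(P(w)+ts_1+s_0)s'$. The conclusion of the lemma reads
$$
\int_{\xi_0^\perp\times\R}N(\omega+\lambda\tau\xi_0)[\widehat\chi_\lambda(\omega,\tau)]\,d\omega\,d\tau=0.
$$
Now $N$ is bounded, and $N(\omega+\lambda\tau\xi_0)\to N(\xi_0)$ for $\tau\ne0$. Letting $\lambda\to\infty$ and using Plancherel's theorem, we get
\begin{equation}\label{layer}
\int_{\xi_0^\perp\times\R}\Theta(s_0+ts_1+P(w))\,dw\,dt=0\qquad\mbox{for a.e. }s_0\in\D.
\end{equation}

In $\D_*$, the Fourier transform $\widehat\Theta$ is a smooth, real, even function. Let $\beta\in C_c^\infty(\D_*)$ be even and nonnegative,
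and let $\vartheta$ be the Schwartz function with $\widehat\vartheta=\beta\widehat\Theta$. We multiply \eqref{layer} by $\vartheta(s_0)$ and integrate.
Fubini's theorem applies, by \eqref{proper} and the bound $(|\Theta|*|\vartheta|)(s)\le c(1+|s|)^{-2}$.
Put $\Xi:=\Theta*\vartheta$, so that $\widehat\Xi=\beta\widehat\Theta^2$. Writing $w=\varrho^{1/4}\theta$ with $|\theta|=1$, we obtain
\begin{equation}\label{polar}
\int_{\{\theta\in\xi_0^\perp,\ |\theta|=1\}}\int_0^\infty k_\theta(\varrho)\,\varrho^{-1/2}\,d\varrho\,d\theta=0,
\end{equation}
where
$$
k_\theta(\varrho):=\int_\R\Xi(\varrho P(\theta)+ts_1)\,dt=c\int_{s_1^\perp}e^{i\varrho\,\eta\cdot P(\theta)}\,\beta(\eta)\,\widehat\Theta(\eta)^2\,d\eta.
$$
Since $P(\theta)$ and $s_1$ are independent, $k_\theta$ is an even Schwartz function. By the last formula, $\widehat k_\theta\ge0$.
The Fourier transform of $|\varrho|^{-1/2}$ is a positive multiple of the same function.
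Therefore the inner integral in \eqref{polar} is positive for every $\theta$, unless $\beta\widehat\Theta^2$ vanishes on $s_1^\perp$.
As $\beta$ is arbitrary, $\widehat\Theta=0$ in $s_1^\perp\setminus\{0\}$. The admissible $s_1$ are dense, so $\widehat\Theta=0$ in $\D_*$.
Hence $\Theta$ is a polynomial. Being homogeneous of degree $-2$, it is zero.

We have proved that $N(\xi_0)$ vanishes on the range of $R''(s)$, for every $s\ne0$.
The map $R_1'(x_0,\cdot)$ sends the unit sphere of $\D$ onto $\partial\widetilde K_1(x_0)$, which has positive four-dimensional measure.
By the area formula, $R''(s)$ has rank $4$ at some point, and hence in an open set. There its range is $s^\perp$.
The union of these hyperplanes has interior points, and so $N(\xi_0)=0$.
\end{proof}

\section{Proof of the main result}\label{s7}

It remains to separate the two parts of the symbol $m$, and to get rid of $\psi$ and $A$. The first task is purely algebraic. We set
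$$
\mN(\xi):=\{\xi\odot a:\ a\cdot\xi=0\},\qquad Z:=\bigcup_{\xi\ne0}\mN(\xi)=\{q\in\D:\ \det q=0\}.
$$
The set $Z\setminus\{0\}$ consists of the positive multiples of the rotations of $\mathrm{diag}(1,-1,0)$. So it is connected and spans $\D$.

\begin{lemma}\label{cone}
Every two-dimensional subspace of $\D$ meets $Z\setminus\{0\}$. No three-dimensional subspace is contained in $Z$.
\end{lemma}

\begin{proof}
The first assertion holds because $\det$ is continuous and odd.
Let $W\ne\{0\}$ be a subspace contained in $Z$. After a rotation, $q_0:=\mathrm{diag}(1,-1,0)\in W$.
For $q\in W$, the derivative of $\det(q_0+tq)$ at $t=0$ is $-q_{33}$, which must vanish. So
$$
q=\begin{pmatrix}\alpha&\beta&\gamma\\ \beta&-\alpha&\delta\\ \gamma&\delta&0\end{pmatrix},\qquad\det q=\alpha(\gamma^2-\delta^2)+2\beta\gamma\delta.
$$
Adding multiples of $q_0$, we find that $\gamma^2=\delta^2$ and $\beta\gamma\delta=0$ in $W$.
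Hence either $\gamma=\delta=0$ throughout $W$, or $\beta=0$ and $\gamma=\pm\delta$, with a fixed sign, throughout $W$. In both cases $\dim W\le2$.
\end{proof}

\begin{lemma}\label{algebra}
For $j=1,2$, let $H_j$ be symmetric on $\D$, let $E_j$ be symmetric and positive definite on $\Sy$, and define $G_j(\xi)$ from $E_j$ as in \eqref{symbol}.
Let $L:\R^3\to\R^3$ and $U:\D\to\D$ be linear and invertible. Assume that
$$
H_1[q]-G_1(\xi)[q]=H_2[Uq]-G_2(L^{-T}\xi)[Uq]\qquad\forall\,q\in\D,\ \xi\ne0.
$$
Then there are $\lambda>0$, $\kappa\ne0$ and an orthogonal matrix $O$ such that, for $q\in\D$ and $e\in\Sy$,
$$
L=\lambda O,\qquad Uq=\kappa\,OqO^T,\qquad H_1[q]=\kappa^2H_2[OqO^T],\qquad E_1[e]=\kappa^2E_2[OeO^T].
$$
\end{lemma}

\begin{proof}
The forms $G_j(\xi)$ are nonnegative, and their null space in $\D$ is $\mN(\xi)$. Set
$$
D[q]:=H_1[q]-H_2[Uq]=G_1(\xi)[q]-G_2(L^{-T}\xi)[Uq].
$$
Since $\xi$ is at our disposal, $D\le0$ on $Z$ and $D\ge0$ on $U^{-1}Z$.
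By the first part of Lemma \ref{cone}, $D$ has at most one positive and at most one negative eigenvalue.

Suppose that it has both. Then $D[q]=(a\cdot q)^2-(b\cdot q)^2$, with $a,b\in\D$ independent.
In $b^\perp\setminus a^\perp$ we have $D>0$, so $\det$ has no zeros there.
This set consists of two opposite open half-spaces of $b^\perp$, and $\det$ has opposite signs in them.
By continuity, $\det$ vanishes on the three-dimensional space $a^\perp\cap b^\perp$, which contradicts Lemma \ref{cone}.
So $D$ is semidefinite. It then vanishes on $Z$ or on $U^{-1}Z$. As these sets span $\D$, we get $D=0$.

It follows that $G_1(\xi)[q]=G_2(L^{-T}\xi)[Uq]$, and in particular $U\mN(\xi)=\mN(L^{-T}\xi)$.
For independent $\xi$ and $\zeta$, the space $\mN(\xi)\cap\mN(\zeta)$ is spanned by $\xi\odot\zeta$ if $\xi\cdot\zeta=0$, and is trivial otherwise.
Hence $L^{-T}$ preserves orthogonality, that is, $L=\lambda O$.
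Moreover, each $q\in Z\setminus\{0\}$ is an eigenvector of $q\mapsto O^T(Uq)O$. The eigenvalue depends continuously on $q$ and takes finitely many values.
So it is a constant $\kappa$, and $Uq=\kappa\,OqO^T$ in $\D$. The formula for $H_1$ follows from $D=0$.

Put $E_3[e]:=\kappa^2E_2[OeO^T]$, and define $G_3$ accordingly. We know that $G_1(\xi)=G_3(\xi)$ on $\D$.
Both forms are invariant under the addition of $\xi\odot\xi$, so they coincide on $\Sy$. If $\sigma\in\Sy$ and $\sigma\xi=0$, then
$$
\sup_{e\in\Sy}\big(2\sigma\cdot e-G_j(\xi)[e]\big)=\sup_{e,a}\big(2\sigma\cdot(e+\xi\odot a)-E_j[e+\xi\odot a]\big)=E_j^{-1}[\sigma].
$$
Thus $E_1^{-1}[\sigma]=E_3^{-1}[\sigma]$ for every singular $\sigma$. We apply this to $a\otimes a$, $b\otimes b$ and their sum.
The two bilinear forms then agree on all pairs $(a\otimes a,b\otimes b)$, whence $E_1=E_3$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
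Let $\psi$ and $A$ be given by Propositions \ref{invariants} and \ref{match}. By Proposition \ref{symbols}, Lemma \ref{algebra} applies at each point of $\Omega$.
Recalling \eqref{LU}, we obtain
\begin{equation}\label{conformal}
D\psi=\lambda O,\qquad Aq=\alpha\,OqO^T,\qquad\kappa=\lambda^{-3/2}\alpha^{-1},
\end{equation}
where $\lambda>0$, $\alpha\ne0$ and the orthogonal matrix $O$ are smooth functions of $x$.

We claim that $\alpha$ and $\lambda$ are constant. Let $f\in X$ and $s_j:=S^jf$.
Equilibrium gives $\dive s_j=-\nabla\pi_j$, where $3\pi_j$ is the trace of $E_je(u^j_f)$.
For $v\in C_c^\infty(\Omega;\R^3)$, define $\widetilde v$ by $\widetilde v\circ\psi=(D\psi)v$.
Twice the strain of a vector field is the Lie derivative of the Euclidean metric along it, and $\psi$ is conformal.
So $O^T(e(\widetilde v)\circ\psi)O-e(v)$ is a multiple of $I$. By \eqref{matchS} and \eqref{conformal},
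$$
\int_\Omega\lambda^3\alpha\,s_1\cdot e(v)\,dx=\int_\Omega s_2\cdot e(\widetilde v)\,dy=\int_\Omega\nabla\pi_2\cdot\widetilde v\,dy=\int_\Omega\lambda^3\,\nabla(\pi_2\circ\psi)\cdot v\,dx.
$$
Therefore
$$
\alpha\dive s_1+s_1b=-\nabla(\pi_2\circ\psi),\qquad\mbox{with }b:=\lambda^{-3}\nabla(\lambda^3\alpha).
$$
Taking the curl and using $\curl\dive s_1=0$, we get
$$
\nabla\alpha\times\dive s_1+\curl(s_1b)=0.
$$
Given $x_0\in\Omega$, $\xi\in\R^3$ and $s\in\D$, Lemma \ref{rich} (II) allows us to take $s_1(x_0+z)=(\xi\cdot z)s+O(|z|^2)$. At $x_0$ we find
$$
\nabla\alpha\times(s\xi)+\xi\times(sb)=0.
$$
The scalar product with $\xi$ gives $\nabla\alpha\cdot(s\xi\times\xi)=0$ for all $s$ and $\xi$, so $\nabla\alpha=0$.
Then $\xi\times(sb)=0$ for all $s$ and $\xi$, so $b=0$. As $\Omega$ is connected, the claim is proved.

Since $\psi$ maps $\Omega$ onto itself, its constant Jacobian $\lambda^3$ equals $1$. Thus $\psi$ is a local isometry of a connected open set, hence an affine isometry.
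By continuity, \eqref{matchS} holds in $\oO$. Lemma \ref{bdry} then shows that $\psi(y)=y$ for all $y\in\Gamma$.
So $O$ fixes the vectors tangent to $\Gamma$. It also fixes the outer normal, because $\psi(\Omega)=\Omega$. Hence $\psi$ is the identity.

Now \eqref{matchS} reads $S^2=\alpha S^1$, while Lemma \ref{algebra} gives $E_2=\alpha^2E_1$ and $H_2=\alpha^2H_1$.
The two tangent systems therefore have the same solutions, and $S^2=\alpha^2S^1$. This forces $\alpha=1$.
So $E_1=E_2$ and $H_1=H_2$, and $C_1=C_2$ by \eqref{tangent}.
Finally, \eqref{matchR} gives $R_1=R_2$, that is, $\widetilde K_1=\widetilde K_2$, and then $K_1=K_2$.
\end{proof}

\begin{remark}
{\rm We end with some comments on the scope of Theorem \ref{main}.

The proof uses only the loads $F_\ep$ of Lemma \ref{expansion}, each of which moves in a two-dimensional subspace of $X$.
Their size is unbounded, and this cannot be avoided. Indeed, if $\|F(t)\|\le1$ for all $t$ and all the sets $K(x)$ contain a large enough ball centred at $0$,
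then the solution of Problem \ref{P1} is purely elastic and carries no further information on $H$ and $K$.
For the same reason, our result does not settle the anisotropic problem of linear elasticity: plastic flow is essential in the recovery of $C$.

Conditions (H4) and (H5) are required of both materials. We do not know whether they can be dropped for anisotropic $C$ and $H$.
Condition (H3) covers the criteria of von Mises and Hill, with arbitrary smooth coefficients.
It excludes polyhedral yield sets, Tresca's criterion and different behaviours in tension and compression.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, ``Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II'', Comm. Pure Appl. Math. {\bf 17} (1964), 35-92.

\bibitem{AlMo} G. Alessandrini, A. Morassi, ``Strong unique continuation for the Lam\'e system of elasticity'', Comm. Partial Differential Equations {\bf 26} (2001), 1787-1810.

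\bibitem{BoCo} M. Bonnet, A. Constantinescu, ``Inverse problems in elasticity'', Inverse Problems {\bf 21} (2005), R1-R50.

\bibitem{Br} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland (1973).

\bibitem{CaHoNa} C. I. C\^arstea, N. Honda, G. Nakamura, ``Uniqueness in the inverse boundary value problem for piecewise homogeneous anisotropic elasticity'', SIAM J. Math. Anal. {\bf 50} (2018), 3291-3302.

\bibitem{CaLa} C. I. C\^arstea, M. Lassas, J. Lu, L. Oksanen, Z. Zhao, ``An inverse free boundary problem'', arXiv:2608.21153 (2026).

\bibitem{CaZi} C. I. C\^arstea, P. Zimmermann, ``Reconstruction of coefficients in the double phase problem'', arXiv:2504.01691 (2025).

\bibitem{ChOg} X. Chen, N. Ogasawara, M. Zhao, N. Chiba, ``On the uniqueness of measuring elastoplastic properties from indentation: the indistinguishable mystical materials'', J. Mech. Phys. Solids {\bf 55} (2007), 1618-1660.

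\bibitem{DiDu1} H. Diao, U. Durdiev, ``Unique determination of the Lam\'e parameters in three dimensions'', arXiv:2610.14741 (2026).

\bibitem{DiDu2} H. Diao, U. Durdiev, ``Finite boundary energy measurements in three-dimensional anisotropic elasticity'', arXiv:2612.32318 (2026).

\bibitem{EsRa} G. Eskin, J. Ralston, ``On the inverse boundary value problem for linear isotropic elasticity'', Inverse Problems {\bf 18} (2002), 907-921.

\bibitem{Ga} A. I. Gasanov, ``An inverse problem of nondestructive diagnostics of an elastoplastic medium'', Dokl. Akad. Nauk SSSR {\bf 298} (1988), 1299-1303.

\bibitem{HaRe} W. Han, B. D. Reddy, {\it Plasticity. Mathematical Theory and Numerical Analysis}, second edition, Springer (2013).

\bibitem{HaMa} A. Hasanov, A. Mamedov, ``An inverse problem related to the determination of elastoplastic properties of a plate'', Inverse Problems {\bf 10} (1994), 601-615.

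\bibitem{HoLa} M. V. de Hoop, M. Lassas, J. Lu, L. Oksanen, Z. Zhao, ``An inverse Signorini obstacle problem'', arXiv:2503.19610 (2025).

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer-Verlag (1983).

\bibitem{JoKi} D. Johansson, Y. Kian, ``Recovery of nonlinear material parameters in a quasilinear Lam\'e system'', arXiv:2601.15881 (2026).

\bibitem{Ko} R. V. Kohn, ``The relaxation of a double-well energy'', Contin. Mech. Thermodyn. {\bf 3} (1991), 193-236.

\bibitem{Kol} A. Koldobsky, {\it Fourier Analysis in Convex Geometry}, American Mathematical Society (2005).

\bibitem{LaLiSa} M. Lassas, T. Liimatainen, M. Salo, ``The Poisson embedding approach to the Calder\'on problem'', Math. Ann. {\bf 377} (2020), 19-67.

\bibitem{Lax} P. D. Lax, ``A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations'', Comm. Pure Appl. Math. {\bf 9} (1956), 747-766.

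\bibitem{Mo} J. J. Moreau, ``Application of convex analysis to the treatment of elastoplastic systems'', Lecture Notes in Mathematics {\bf 503}, Springer-Verlag (1976), 56-89.

\bibitem{MoNi} C. B. Morrey, L. Nirenberg, ``On the analyticity of the solutions of linear elliptic systems of partial differential equations'', Comm. Pure Appl. Math. {\bf 10} (1957), 271-290.

\bibitem{NaUh} G. Nakamura, G. Uhlmann, ``Global uniqueness for an inverse boundary problem arising in elasticity'', Invent. Math. {\bf 118} (1994), 457-474; erratum, ibid. {\bf 152} (2003), 205-207.

\bibitem{Op} OpenAI, ``Global uniqueness for the smooth isotropic elasticity inverse problem'', preprint, github.com/openai/math (2026).

\end{thebibliography}
\end{document}
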